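\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage{booktabs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand\C{\mathbb C}
\renewcommand\P{\mathbb P}
\newcommand\alphahat{\widehat{\alpha}}
\newcommand\av{\overline{m}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Waldschmidt constants via a Jacobian and three lines]{Waldschmidt constants of exceptional rank-four reflection configurations via a Jacobian and three lines}
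\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hanumanthu, Huizenga, Kettinger, Merta, Szemberg and Szpond showed that the point configurations of the complex reflection groups $G_{29}$, $G_{31}$ and $G_{32}$ have Waldschmidt constants $3$, $36/11$ and $10/3$.
We give a short proof which can be checked by hand.
The extremal dodecic is written as the Jacobian of four quartics, so that its multiplicities are visible without expanding it.
An averaging lemma reduces each lower bound to a single plane or quadric.
For $G_{32}$ the bound is then the sum of three B\'ezout inequalities, taken along a chain of three lines.
\end{abstract}
\maketitle

\section{Introduction}

The \emph{Waldschmidt constant} of a finite set $Z$ in complex projective space, with homogeneous ideal $I$, is
$$
\alphahat(Z)=\inf_{m\geq1}\frac{\alpha(I^{(m)})}{m}.
$$
Here $\alpha(I^{(m)})$ is the smallest degree of a hypersurface with multiplicity at least $m$ at all points of $Z$.
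Its role in the comparison of symbolic and ordinary powers is explained in \cite{BH}.

The \emph{centre} of a unitary reflection of $\C^4$ is the point of $\P^3$ given by the line orthogonal to its mirror.
A finite reflection group permutes the centres of its reflections, and we consider the configurations formed by these points.
In rank four there are five exceptional groups, $G_{28},\ldots,G_{32}$; see \cite{LT}.
Calvo, Huizenga and Szemberg \cite{CHS} found the constants of the two real ones, $G_{28}=W(F_4)$ and $G_{30}=W(H_4)$.
The other three were determined by Hanumanthu, Huizenga, Kettinger, Merta, Szemberg and Szpond \cite{HHKMSS}, whose results are as follows.

\begin{theoremA}
The forty centres of $G_{29}$ form a set $Z_{29}$ with
$$
\alphahat(Z_{29})=3.
$$
\end{theoremA}

\begin{theoremB}
The sixty centres of $G_{31}$, known as the Klein configuration, form a set $Z_{31}$ with
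$$
\alphahat(Z_{31})=\frac{36}{11}.
$$
\end{theoremB}

Both upper bounds come from one surface of degree twelve, which had been studied by Bonnaf\'e \cite{Bon1,Bon2}.
In \cite{HHKMSS} it is obtained from the duality between the Igusa quartic and the Segre cubic, and its multiplicities are found by expanding its equation at two points.
We observe that it is the Jacobian of the quartics
$$
x^4+y^4+z^4+w^4+8xyzw,\quad x^2y^2+z^2w^2,\quad x^2z^2+y^2w^2,\quad x^2w^2+y^2z^2.
$$
At a point of $Z_{29}$, suitable combinations of these quartics have multiplicities $2$, $2$ and $3$.
The Jacobian therefore has multiplicity at least $1+1+2=4$ there.

\begin{theoremC}
The forty centres of $G_{32}$, known as the Penrose configuration, form a set $Z_{32}$ with
$$
\alphahat(Z_{32})=\frac{10}{3}.
$$
\end{theoremC}

The lower bound in \cite{HHKMSS} rests on the classification of the rank-two flats of the reflection arrangement, the incidences of two Hesse arrangements and a weighted B\'ezout estimate.
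We replace these by three explicit lines, which carry $4+2+4=10$ points of $Z_{32}$.
When the three B\'ezout inequalities are added, the unknown orders of vanishing along the lines cancel, and $3d\geq10m$ remains.

All three lower bounds in \cite{HHKMSS} also involve a descent, in which an entire orbit of planes or quadrics is subtracted from a hypothetical surface.
Lemma~\ref{lem:average} removes this step, together with the global incidence counts that it requires.
It is enough to count the points on one test surface.
Table~\ref{tab:data} lists the data for each case.

\begin{table}[ht]
\centering
\caption{The forms used in the proofs; $J$ is the Jacobian above.}
\label{tab:data}
\begin{tabular}{lccccc}
\toprule
$Z$ & $|Z|$ & Upper bound from & Test surface & Points on it & $\alphahat(Z)$\\
\midrule
$Z_{29}$ & $40$ & $J$ & $w=0$ & $12$ & $3$\\
$Z_{31}$ & $60$ & $J$ & $xw=yz$ & $36$ & $36/11$\\
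$Z_{32}$ & $40$ & $w$ & $w=0$ & $12$ & $10/3$\\
\bottomrule
\end{tabular}
\end{table}

Several ingredients are taken from earlier work.
The extremal surfaces and the test surfaces are, up to symmetry, those of \cite{HHKMSS}, and the short counts on the test surfaces for Theorems A and B are adapted from Lemmas 3.5 and 3.4 there.
Multiplying the translates of a form is a standard device, used in \cite{CHS,HHKMSS}.
The idea of gaining a multiple point on a plane from a line transverse to it appears in \cite[Section~4]{CHS} and \cite[Section~4]{HHKMSS}.
Everything we need is proved below, starting from the coordinates of the three configurations.

\section{Average multiplicities and a B\'ezout estimate}

All forms are non-zero and homogeneous, and $[x:y:z:w]$ are coordinates on $\P^3$.
Let $G\subset\GL_4(\C)$ be a finite group and let $Z\subset\P^3$ be a $G$-orbit.
The \emph{average multiplicity} of a form $F$ on $Z$ is
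$$
\av(F)=\frac1{|Z|}\sum_{P\in Z}\mult_PF.
$$

\begin{lemma}[Averaging]\label{lem:average}
\leavevmode
\begin{enumerate}
\item[(a)] If $\av(F)>0$, then $\alphahat(Z)\leq\deg F/\av(F)$.
\item[(b)] Suppose that $\alphahat(Z)<c$, and let $Q$ be an irreducible form with $\deg Q\geq c\,\av(Q)$.
Then there is a $G$-invariant form, not divisible by $Q$, whose degree $d$ and common multiplicity $m$ at the points of $Z$ satisfy $d<cm$.
\end{enumerate}
\end{lemma}

\begin{proof}
The product $N(F)=\prod_{g\in G}F\circ g$ is invariant.
It has degree $|G|\deg F$ and multiplicity $|G|\,\av(F)$ at each point of $Z$.
This gives (a).

For (b), put $\delta(F)=\deg F-c\,\av(F)$.
This function is additive on products and unchanged by $G$.
Since $\alphahat(Z)<c$, it is negative on some form, and hence on some irreducible form $F_0$.
As $\delta(Q)\geq0$, none of the irreducible forms $F_0\circ g$ is proportional to $Q$.
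Thus $N(F_0)$ has the required properties.
\end{proof}

The \emph{order} of a form along a line is the least of its multiplicities at the points of the line.
The next estimate is standard; compare \cite[Lemma~2.2]{HHKMSS}.

\begin{lemma}\label{lem:line}
Let $F$ be a form of degree $d$ on $\P^2$ or $\P^3$, with order $a$ along a line $L$.
For distinct points $P_1,\ldots,P_n\in L$ we have
$$
\sum_{j=1}^n(\mult_{P_j}F-a)\leq d-a.
$$
\end{lemma}

\begin{proof}
Choose coordinates with $L=V(z,w)$ and write $F=\sum F_{kl}(x,y)z^kw^l$, omitting $w$ in the planar case.
Some coefficient $F_{kl}$ with $k+l=a$ is non-zero.
It is a binary form of degree $d-a$ with a zero of order at least $\mult_{P_j}F-a$ at each $P_j$.
\end{proof}

We use two further facts without comment.
Multiplicities do not decrease when a form is restricted to a line or plane on which it is not identically zero.
If a plane curve has orders $a$ and $b$ along two distinct lines, then its multiplicity at their common point is at least $a+b$.

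\section{The Klein configuration and its \texorpdfstring{$G_{29}$}{G29} subconfiguration}

\subsection{The groups and their orbits}

Let $\mu_4=\{\pm1,\pm i\}$, and let $M$ be the group of monomial $4\times4$ matrices whose non-zero entries lie in $\mu_4$ and have product $1$.
In the coordinates of \cite[Section~3.1]{HHKMSS} we have $Z_{31}=Z_{29}\sqcup R_{20}$, where
$$
Z_{29}=M\cdot[1:1:0:0]\ \cup\ M\cdot[1:1:1:1],\qquad
R_{20}=M\cdot[1:0:0:0]\ \cup\ M\cdot[1:1:1:-1].
$$
These four $M$-orbits have $24$, $16$, $4$ and $16$ points.
The second and the fourth consist of the points $[1:\beta:\gamma:\epsilon]$ with entries in $\mu_4$ and $\beta\gamma\epsilon=1$ or $-1$, respectively.
The groups $G_{29}\subset G_{31}$ are generated by the reflections of order two centred at the points of $Z_{29}$ and of $Z_{31}$.

The reflections centred at the first $24$ points generate $M$.
The reflection centred at $[1:1:1:1]$ is
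$$
r(x,y,z,w)=(x,y,z,w)-\tfrac12(x+y+z+w)\,(1,1,1,1).
$$
Put $K=\langle M,r\rangle\subset G_{29}$.
Since
$$
r[1:i:0:0]=[1:-1:-i:-i],\qquad r[1:0:0:0]=[1:-1:-1:-1],
$$
both $Z_{29}$ and $R_{20}$ are $K$-orbits.
The reflection $\diag(1,1,1,-1)\in G_{31}$ joins these two orbits, so $Z_{31}$ is a $G_{31}$-orbit.

\subsection{The dodecic as a Jacobian}

Let $W$ be the vector space spanned by
$$
q_0=x^4+y^4+z^4+w^4+8xyzw,\quad
q_1=x^2y^2+z^2w^2,\quad q_2=x^2z^2+y^2w^2,\quad q_3=x^2w^2+y^2z^2.
$$
These are among the classical Heisenberg-invariant quartics; see \cite{Ekl}.
Let $J=\Jac(q_0,q_1,q_2,q_3)$ be the determinant of their matrix of partial derivatives.
A change of basis in $W$ multiplies $J$ by a non-zero constant.

\begin{proposition}\label{prop:jacobian}
The determinant $J$ is a non-zero form of degree twelve.
Its multiplicity is at least four at the points of $Z_{29}$, and three at the points of $R_{20}$.
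\end{proposition}

\begin{proof}
The Jacobian is multilinear, so the part of $J$ of highest degree in $x$ is
$$
\Jac(x^4,x^2y^2,x^2z^2,x^2w^2)=32x^9yzw.
$$
Hence $J\neq0$, and its multiplicity at $[1:0:0:0]\in R_{20}$ is three.

Put $s=x+y$, $t=z+w$, $u=x-y$ and $v=z-w$.
A second basis of $W$ is
\begin{align*}
f_0&=q_1-q_3=(x-z)(y-w)(x+z)(y+w),\\
f_1&=4(q_2+q_3)=(s^2+u^2)(t^2+v^2),\\
f_2&=q_0-2(q_1+q_2+q_3)=(s^2-t^2)(u^2-v^2),\\
f_3&=q_2-q_3=stuv.
\end{align*}
At the point $[1:1:0:0]\in Z_{29}$, where $t=u=v=0$, the forms $f_1,f_2,f_3$ have multiplicities $2,2,3$.
The corresponding rows of the Jacobian matrix vanish there to orders at least $1,1,2$.
So $J$ has multiplicity at least four at this point.

It remains to show that $K$ preserves $W$.
By the chain rule, $J\circ g$ is then a non-zero multiple of $J$ for every $g\in K$, and the multiplicity of $J$ is constant on $K$-orbits.
The group $M$ fixes $q_0$ and permutes $q_1,q_2,q_3$ up to sign.
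The reflection $r$ fixes the difference of any two coordinates, and sends the sum of any two to minus the sum of the other two.
In particular it sends $(s,t,u,v)$ to $(-t,-s,u,v)$.
It therefore maps $(f_0,f_1,f_2,f_3)$ to $(f_0,\,f_1+f_2,\,-f_2,\,f_3)$.
\end{proof}

\begin{remark}
The formulas above give $\det(r|_W)=-1=\det r$, so $r$ fixes $J$.
All forty generating reflections of $G_{29}$ are conjugate to $r$ under $K$, so $J$ is $G_{29}$-invariant.
The uniqueness statement in \cite[Proposition~3.2]{HHKMSS} then identifies $J$ with $32B_{12}$, in the notation of that paper.
We do not need this identification.
\end{remark}

\subsection{The Waldschmidt constant of \texorpdfstring{$Z_{31}$}{Z31}}

\begin{proof}[Proof of Theorem B]
On $Z_{31}$ we have $\av(J)\geq(40\cdot4+20\cdot3)/60=11/3$.
Lemma~\ref{lem:average}(a) gives $\alphahat(Z_{31})\leq36/11$.

Suppose that this inequality is strict.
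The smooth quadric $Q=xw-yz$ is parametrized by
$$
([s_0:s_1],[t_0:t_1])\longmapsto[s_0t_0:s_0t_1:s_1t_0:s_1t_1].
$$
The points of $Z_{31}$ on it are the $36$ points for which $s_1/s_0$ and $t_1/t_0$ lie in $\{0,\infty\}\cup\mu_4$.
Since $\frac{36}{11}\cdot\frac{36}{60}<2$, Lemma~\ref{lem:average}(b) applies to $Q$.
We obtain a form $F$, not divisible by $Q$, of degree $d$ and multiplicity $m$ on $Z_{31}$, with $11d<36m$.

The $36$ points lie on six lines of one ruling, six on each.
Let $a$ be the smallest order of $F$ along these lines.
A general line of the other ruling meets all six and is not contained in $V(F)$, so $6a\leq d$.
On a line of order $a$, Lemma~\ref{lem:line} gives $6(m-a)\leq d-a$.
Hence
$$
6m\leq d+5a\leq\tfrac{11}6d,
$$
a contradiction.
\end{proof}

\subsection{The Waldschmidt constant of \texorpdfstring{$Z_{29}$}{Z29}}

\begin{proof}[Proof of Theorem A]
Proposition~\ref{prop:jacobian} gives $\alphahat(Z_{29})\leq12/4=3$.

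Suppose that this inequality is strict.
The plane $V(w)$ contains twelve points of $Z_{29}$, four on each side of its coordinate triangle, and $3\cdot\frac{12}{40}<1$.
Lemma~\ref{lem:average}(b) yields a $K$-invariant form $F$ of degree $d$ and multiplicity $m$ on $Z_{29}$, with $d<3m$ and $f=F(x,y,z,0)\neq0$.

As $f$ is symmetric in $x,y,z$, it has the same order $a$ along the three sides.
Thus $3a\leq d$, and $f$ has multiplicity at least $2a$ at the vertices.
Lemma~\ref{lem:line}, applied to the four points of $Z_{29}$ and the two vertices on one side, gives $4(m-a)+2a\leq d-a$.
Hence
$$
4m\leq d+a\leq\tfrac43d,
$$
a contradiction.
\end{proof}

\section{The Penrose configuration}

\subsection{The configuration and its symmetries}

Let $\omega=e^{2\pi i/3}$.
In the coordinates of \cite[Section~4.1]{HHKMSS}, the set $Z_{32}$ consists of the coordinate points $e_1,\ldots,e_4$ and the four families
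$$
[0:1:\omega^j:-\omega^k],\quad[1:0:-\omega^j:-\omega^k],\quad[1:\omega^j:0:\omega^k],\quad[1:-\omega^j:\omega^k:0]\qquad(0\leq j,k\leq2).
$$
The group $G_{32}$ is generated by the reflections of order three centred at these points.
It contains the group $D$ of diagonal matrices whose entries are cube roots of unity.
It also contains the reflection
$$
\rho(x,y,z,w)=(x,y,z,w)+\tfrac{\omega-1}3(x-y+z)\,(1,-1,1,0).
$$

Each family is a $D$-orbit, and it is determined by its \emph{support}, the set of its non-zero coordinates.
Let $P$ be a point of a family and let $k$ be in its support.
A reflection centred at $P$ sends $e_k$ to a point of $Z_{32}$ with the same support as $P$, and so to a point of that family.
Each coordinate point is thus in the same orbit as three of the four families.
It follows that $Z_{32}$ is a single $G_{32}$-orbit.

\subsection{A chain of three lines}

Consider the lines
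$$
L_1=V(w,\,x+y),\qquad L_2=V(w,\,z),\qquad L_3=V(z,\,x-y).
$$
The first two lie in the plane $V(w)$.
They form a chain with nodes
$$
A=L_1\cap L_2=[1:-1:0:0],\qquad B=L_2\cap L_3=[1:1:0:0].
$$
Besides points of $Z_{32}$, the lines $L_1$ and $L_2$ contain several translates of these nodes under $\langle D,\rho\rangle$.
Indeed, $\rho(A)=[1:-1:-2\omega^2:0]$, and applying $D$ gives the following lists, in which $k=0,1,2$.
\begin{equation}\label{eq:chain}
\begin{array}{c|l|l|l}
 &\text{points of }Z_{32}&\text{translates of }A&\text{translates of }B\\
\hline
L_1& e_3,\ [1:-1:\omega^k:0]& A,\ [1:-1:-2\omega^k:0]& \\
L_2& e_1,\ e_2& [1:-\omega^k:0:0]& [1:\omega^k:0:0]\\
L_3& e_4,\ [1:1:0:\omega^k]& &
\end{array}
\end{equation}
The points listed in each row are distinct.

\begin{proposition}\label{prop:chain}
Let $F$ be a $G_{32}$-invariant form of degree $d$ with multiplicity $m$ at the points of $Z_{32}$.
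If $w$ does not divide $F$, then $3d\geq10m$.
\end{proposition}

\begin{proof}
Let $f=F(x,y,z,0)\neq0$.
Denote by $a_1,a_2$ the orders of $f$ along $L_1,L_2$, and by $a_3$ the order of $F$ along $L_3$.
Then
$$
\mult_Af\geq a_1+a_2,\qquad \mult_Bf\geq\mult_BF\geq a_3.
$$
Both $D$ and $\rho$ preserve the plane $V(w)$ and the form $f$.
So the same bounds hold at the translates of $A$ and $B$ in \eqref{eq:chain}.
We apply Lemma~\ref{lem:line} to $f$ along $L_1$ and $L_2$, and to $F$ along $L_3$:
\begin{align*}
4(m-a_1)+4a_2&\leq d-a_1,\\
2(m-a_2)+3a_1+3(a_3-a_2)&\leq d-a_2,\\
4(m-a_3)&\leq d-a_3.
\end{align*}
The sum of these inequalities is $10m-(a_1+a_2+a_3)\leq3d-(a_1+a_2+a_3)$.
\end{proof}

\subsection{The Waldschmidt constant}

\begin{proof}[Proof of Theorem C]
The plane $V(w)$ contains $e_1,e_2,e_3$ and one family of nine points, so $\av(w)=12/40=3/10$.
Lemma~\ref{lem:average}(a) gives $\alphahat(Z_{32})\leq10/3$.
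If this inequality were strict, Lemma~\ref{lem:average}(b) with $Q=w$ and $c=10/3$ would give an invariant form, not divisible by $w$, with $3d<10m$.
Proposition~\ref{prop:chain} excludes such a form.
\end{proof}

\begin{remark}
The curve $L_1\cup L_2\cup L_3$ is a degenerate twisted cubic through ten points of $Z_{32}$.
Its choice was suggested by the theorem of Orlik and Solomon \cite{OS} that $G_{32}$ and the symmetric group $\mathfrak S_5$ have the same discriminant, and by the twisted cubics through five general points of $\P^3$.
This analogy plays no part in the proof.
\end{remark}

\end{document}
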